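\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\G{\boldsymbol G}
\newcommand\vS{\boldsymbol S}
\newcommand\vY{\boldsymbol Y}
\newcommand\vX{\boldsymbol X}
\newcommand\vH{\boldsymbol H}
\newcommand\vd{\boldsymbol d}
\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\suc{\operatorname{suc}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Zs{Z_{\mathrm{small}}}
\newcommand\Zb{Z_{\mathrm{big}}}
\newcommand\tO{\tilde O}

\begin{document}

\title{The critical window of group testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

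\begin{abstract}
Suppose that $k\sim n^\theta$ out of $n$ individuals are infected and that every individual joins about $\Delta$ out of $m$ pooled tests at random. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick located the number of tests at which the infected set becomes identifiable, up to a factor of $1+o(1)$. We determine the optimal success probability itself, up to an additive $o(1)$, for every $0<\theta<1$. Depending on $\theta$, the critical window has bounded width, or a Gaussian profile, or width of order $k$. In the Gaussian range, roughly $0.235<\theta<0.409$, we also prove a matching converse for every test design in which any two individuals share $o(\log n)$ tests. For these designs this yields the first three terms of the optimal number of tests, with exact constants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Group testing, introduced by Dorfman~\cite{Dorfman}, asks us to find the $k$ infected members of a population of size $n$ by testing pools of individuals. A test is positive iff its pool contains an infected individual. We deal with the non-adaptive problem, where all $m$ pools are fixed in advance. The infected set $\vS$ is a uniformly random set of size $k\sim n^\theta$ for a fixed $0<\theta<1$.

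A standard test design lets every individual draw $\Delta$ tests uniformly at random with replacement. The number $\Delta\sim(m/k)\log2$ is chosen so that about half of the tests are positive. Confirming a conjecture from~\cite{AJS16}, Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick~\cite[Theorem~1.1]{CGHL} proved that this design has a sharp threshold at
\[
m_{\inf}=\max\Big\{\frac{k\log(n/k)}{\log2},\ \frac{k\log k}{\log^22}\Big\}.
\]
That is, for fixed $\eps>0$ the optimal probability of inferring $\vS$ tends to one if $m>(1+\eps)m_{\inf}$ and to zero if $m<(1-\eps)m_{\inf}$. They later showed that no other design has a smaller threshold~\cite{OPT}.

These results locate the transition up to $o(k\log n)$ tests. Where exactly does it occur, how wide is it, and what is the success probability along the way? Our first theorem answers these questions for all $\theta$. In an intermediate range of $\theta$ the random design turns out to need polynomially many tests on top of the counting bound $\log_2\binom nk$. Our second theorem shows that a large class of designs, random or not, has to pay the same surplus.

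\subsection{The critical window}
At this precision the rounding of $\Delta$ matters, so we allow real values. Let $\vd\in\{\lfloor\Delta\rfloor,\lceil\Delta\rceil\}$ be the random variable with mean $\Delta$. In the design $\G=\G(n,m,\Delta)$ every individual independently picks a degree distributed as $\vd$ and then draws that many tests uniformly with replacement. For integer $\Delta$ this is the design of~\cite{CGHL}. For any design $G$ let $\suc(G)$ be the largest probability with which an algorithm outputs $\vS$, given $G$, $k$ and the test results. For a random design the probability includes the choice of the design.

Let $\kappa=1-\log2$, $\phi(t)=(1-e^{-t})/t$ and $h(t)=-t\log t-(1-t)\log(1-t)$. With $q=1-\exp(-k\Delta/m)$ define
\begin{gather*}
\alpha=k\,\Erw[q^{\vd}],\qquad \beta=k(1-q)\,\Erw[\vd q^{\vd-1}],\qquad u=\frac nm\,\Erw[\vd q^{\vd-1}],\\
\Lambda=\alpha+\beta(1-\phi(u)),\qquad v=\min\Big\{k,\ \frac{k^2}n\,\Erw[q^{-\vd}]\Big\}.
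\end{gather*}
Finally, with independent standard Gaussians $\xi_1,\xi_2$ let
\[
\vX=\log\binom nk-mh(q)+\frac{\sqrt{\kappa m}}2\log\Big(\frac q{1-q}\Big)\xi_1-\frac{\log2}2\,\xi_1^2-\frac{\log\kappa}2+\frac v2+\sqrt v\,\xi_2 .
\]

\begin{theorem}\label{Thm_main}
Suppose that $0<\theta<1$, $k\sim n^\theta$, $m=\Theta(k\log n)$ and $\Delta\sim(m/k)\log2$. Then
\[
\suc(\G)=e^{-\Lambda}\,\Erw\big[\phi(e^{\vX})\big]+o(1).
\]
\end{theorem}

The first factor accounts for rival explanations of the test results that differ from $\vS$ in a few individuals. The second accounts for rivals that are almost disjoint from $\vS$. As in~\cite{CGHL}, the optimum is attained up to $o(1)$ by an exponential time algorithm that does not know $k$.

The choice $\Delta=\lceil(m/k)\log2\rceil$ from~\cite{CGHL} is covered. A rounding error of $\tau$ adds a term $m(\log 2-h(q))$ of order $\tau^2k/\log n$ to $\vX$, along with fluctuations of order $\tau\sqrt{k/\log n}$. Both disappear for the \emph{balanced design} with $\Delta=(m/k)\log2$. To describe its critical window, let $\psi$ be the piecewise linear function that interpolates $2^t$ at the integers, let $\Phi$ be the standard Gaussian distribution function, and set
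\begin{gather*}
g=m\log2-\log\binom nk,\qquad \Delta_*=\frac1k\log\binom nk,\qquad v_*=\frac{k^2}n\psi(\Delta_*)=\Theta\big(k(k/n)^{\kappa}\big),\\
\theta_0=\frac{1-\log2}{2-\log2}\approx0.235,\qquad\theta_1=\frac{\log2}{1+\log2}\approx0.409 .
\end{gather*}

\begin{corollary}\label{Cor_main}
Suppose that $m=\Theta(k\log n)$ and $\Delta=(m/k)\log2$, so that $\alpha=k\,\Erw[2^{-\vd}]$. Then
\[
\suc(\G)=o(1)+\begin{cases}
\Erw\big[\phi\big(\kappa^{-1/2}\,2^{-\xi_1^2/2}\exp(v_*/2+\sqrt{v_*}\,\xi_2-g)\big)\big]&\text{if }0<\theta\le\theta_0,\\
\Phi\big((g-v_*/2)/\sqrt{v_*}\big)&\text{if }\theta_0<\theta<\theta_1,\\
\exp(-\alpha\log_2k)&\text{if }\theta_1\le\theta<1/2,\\
\exp(-\alpha^2\log k)&\text{if }\theta=1/2,\\
\exp(-\alpha)&\text{if }1/2<\theta<1.
\end{cases}
\]
\end{corollary}

In the first case $v_*=O(1)$, and the entire transition takes place within $O(1)$ tests of $\log_2\binom nk$. In the second case the window has width of order $\sqrt{v_*}$. In the last three cases it has width of order $k$ and lies at
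\[
m=\frac{k}{\log^22}\big(\log k+\eta\log\log k+O(1)\big)\qquad\text{with $\eta=1$, $1/2$ and $0$, respectively.}
\]

\subsection{Other test designs}
Every design satisfies $\suc(G)\le e^g$. Hence for $\theta\le\theta_0$ no design reaches a given success probability with more than $O(1)$ fewer tests than the balanced one. For $\theta>\theta_0$ one might hope that a structured design avoids the surplus $v_*/2$. We say that a design has \emph{codegree at most $r$} if any two individuals have at most $r$ tests in common.

\begin{theorem}\label{Thm_conv}
Suppose that $\theta_0<\theta<\theta_1$ and $k\sim n^\theta$. Every test design $G$ with $m$ tests and codegree $o(\log n)$ satisfies
\[
\suc(G)\le\Phi\big((g-v_*/2)/\sqrt{v_*}\big)+o(1).
\]
\end{theorem}

No assumption is made on the degrees of the individuals or the sizes of the tests. By a union bound, $\G$ has codegree at most $3/\theta$ with high probability. The Bernoulli design~\cite{SC} and the spatially coupled design~\cite{OPT} have bounded codegree as well. Corollary~\ref{Cor_main} and Theorem~\ref{Thm_conv} show that for fixed $0<\eps<1$ and $3/\theta\le r=o(\log n)$, the least number of tests with which a design of codegree at most $r$ succeeds with probability $1-\eps$ is
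\[
\log_2\binom nk+\frac{v_*}{2\log2}+\big(\Phi^{-1}(1-\eps)+o(1)\big)\frac{\sqrt{v_*}}{\log2}.
\]
We expect that the codegree assumption can be dropped, but we have not been able to prove this. We make no claim about other designs for $\theta\ge\theta_1$.

\subsection{Discussion and related work}
The leading term of the number of tests is well understood; see~\cite{AJS19} for a survey. Scarlett and Cevher~\cite{SC} determined it for $\theta\le1/3$, the papers~\cite{CGHL,OPT} for all $\theta$, and Bay, Price and Scarlett~\cite{BPS} for general $k$. The same threshold $\log_2\binom nk$ governs approximate recovery to first order~\cite{CGHWZ}. There are also extensions to noisy tests~\cite{CS,Noisy} and to threshold tests~\cite{HMR}. We are not aware of a previous determination of the critical window.

Our proofs build on several known ideas. From~\cite{CGHL} we take the classification of rivals by their overlap with $\vS$, and the use of tests with a single infected member to control big overlaps. The existence of rivals with small overlap rests on the planting trick of Achlioptas and Coja-Oghlan~\cite{AC}, which was applied to group testing in~\cite{CGHWZ}. The new ingredient is an explicit product over the individuals that captures the fluctuations of the number of rivals. Once we divide by this product, first moment calculations are accurate enough. Even the Poisson law behind the function $\phi$ follows from them, by a thinning argument in the spirit of R\'enyi~\cite{Renyi}.

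Theorem~\ref{Thm_conv} follows the hypothesis testing approach to converse bounds~\cite{PPV}, which Johnson~\cite{Johnson} brought to group testing. We distinguish the test results from fair coin flips by a weighted count of the individuals that occur in positive tests only. Counts of this kind were used for the Bernoulli design in~\cite{TAS,CGHWZ}. To handle a fixed design and to obtain exact constants, we remove the low-degree Fourier terms from the count and turn the remainder into a supermartingale.

\subsection{Notation}
Logarithms are natural unless a base is shown, and $p=k/n$. We write $\partial x$ for the set of tests of an individual $x$, $\partial A=\bigcup_{x\in A}\partial x$, and $\partial a$ for the set of individuals in a test $a$. The set of positive tests is $\vY=\partial\vS$, and $V_0^+$ is the set of healthy $x$ with $\partial x\subseteq\vY$. The symbol $\tO$ hides powers of $\log n$, $o_{\pr}$ refers to convergence in probability, and w.h.p.\ means with probability $1-o(1)$. It suffices to prove our claims along a subsequence of any given subsequence. We therefore assume whenever convenient that a parameter converges or tends to $\pm\infty$.

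Sections~\ref{Sec_start}--\ref{Sec_lower} prove Theorem~\ref{Thm_main} and Corollary~\ref{Cor_main}. Section~\ref{Sec_conv} proves Theorem~\ref{Thm_conv}. Two technical lemmas are proved in the appendices.

\section{Getting started}\label{Sec_start}

A \emph{solution} is a set $S$ of $k$ individuals with $\partial S=\vY$. Let $Z$ be the number of solutions. Given the design and $\vY$, the set $\vS$ is a uniformly random solution. Hence $\suc(\G)=\Erw[1/Z]$. Moreover, on any fixed design a deterministic algorithm is correct for at most one infected set per outcome. So for every family $\mathcal Y$ of outcomes,
\begin{equation}\label{eq_count}
\pr[\text{the algorithm succeeds and }\vY\in\mathcal Y]\le|\mathcal Y|\Big/\binom nk=e^g\,2^{-m}|\mathcal Y|.
\end{equation}

Until the end of Section~\ref{Sec_lower} we work under the assumptions of Theorem~\ref{Thm_main}. Let $c>0$ be the constant with $m\log2\sim c\log\binom nk$. If $c<1$, then $\suc(\G)=o(1)$ by~\eqref{eq_count} and $\vX\to\infty$ in probability, so the theorem holds. Thus we assume $c\ge1$. Since $q\to1/2$ and $\Delta\sim c\log(n/k)$,
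\begin{equation}\label{eq_orders}
\alpha=n^{\theta-c(1-\theta)\log2+o(1)},\qquad\beta=\Theta(\alpha\log n),\qquad u=\Theta(\alpha n/k^2),\qquad\Lambda=\Theta(\alpha+\beta\min\{1,u\}).
\end{equation}
We need the following special case of the local limit theorem for occupancy problems.

\begin{lemma}[{\cite[Theorem~2.4]{HJ}}]\label{Lem_LLT}
Throw $b\sim m\log2$ balls independently and uniformly into $m$ bins. Uniformly in $j$, the probability that exactly $j$ bins are occupied is
\[
\sqrt{\frac2{\pi\kappa m}}\left(\exp\Big(-\frac{2(j-m(1-e^{-b/m}))^2}{\kappa m}\Big)+o(1)\right).
\]
\end{lemma}

Fix a set $y$ of tests of size $M=qm+\xi\sqrt{\kappa m}/2$, where $\xi=O(1)$. Let $P_b(y)$ be the probability that $b$ balls occupy precisely the set $y$. The total degree of the infected individuals is always within $k$ of $k\Delta$, and its variance is at most $k=o(m)$. Therefore Lemma~\ref{Lem_LLT} yields
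\begin{equation}\label{eq_Pb}
P_b(y)=O(\pr[\vY=y])\ \text{ if }|b-k\Delta|\le k,\qquad P_b(y)\sim\pr[\vY=y]\ \text{ if }b=k\Delta+o(\sqrt m).
\end{equation}
Together with Stirling's formula it also gives $\pr[\vY=y]\sim\kappa^{-1/2}\exp(-\xi^2/2-mh(M/m))$. Let $\mu=\binom nk\pr[\vY=y]$. Expanding $h$ around $q$ and using $h''(1/2)=-4$, we obtain
\begin{equation}\label{eq_mu}
\log\mu=\log\binom nk-mh(q)+\frac{\sqrt{\kappa m}}2\log\Big(\frac q{1-q}\Big)\xi-\frac{\log2}2\,\xi^2-\frac{\log\kappa}2+o(1).
\end{equation}
Write $\pr_y$ and $\Erw_y$ for probability and expectation given $\vY=y$. The next two sections prove the following conditional form of the theorem.

\begin{proposition}\label{Prop_cond}
For every such sequence of sets $y$ we have $\Erw_y[1/Z]=e^{-\Lambda}\,\Erw[\phi(\mu\exp(v/2+\sqrt v\,\xi_2))]+o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Average over $M$ with the weights from Lemma~\ref{Lem_LLT}. The function $t\mapsto\phi(e^t)$ is bounded and Lipschitz. As $q\to1/2$, the right hand side of~\eqref{eq_mu} changes by $o(1)$ when $M$ changes by at most one. Hence we can replace $\xi$ by the Gaussian $\xi_1$ at the cost of $o(1)$.
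\end{proof}

From now on probabilities refer to $\pr_y$. Under this measure the healthy individuals still choose their tests independently and without constraint. Call a test \emph{private} to $x\in\vS$ if $x$ is its only infected member. Let $t_x$ be the number of private tests of $x$, and let $D_t$ be the number of $x\in\vS$ with $t_x=t$. We write $(z)_i$ for the falling factorial.

\begin{lemma}\label{Lem_private}
The following statements hold.
\begin{enumerate}[(i)]
\item For fixed $i,t$ we have $\Erw_y[(D_0)_i]\sim\alpha^i$, $\Erw_y[(D_1)_i]\sim\beta^i$ and $\Erw_y[D_t]=\tO(\alpha)$.
\item The expected number of pairs $x\ne x'$ in $\vS$ with $t_x=t_{x'}=1$ that share a test is $\tO(\alpha^2/m)$.
\item There is a constant $\gamma>0$ such that $\sum_{t\le\gamma\Delta}\Erw_y[D_t]=O(\alpha k^{1/4})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{App_private}. Let $\cE$ be the event that the total degree of $\vS$ is within $\sqrt k\log n$ of $k\Delta$.

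\begin{lemma}\label{Lem_typical}
W.h.p.\ $\cE$ occurs and all $A\subseteq\vS$ satisfy $|\partial A|=m(1-2^{-|A|/k})+o(m)$.
\end{lemma}

\begin{proof}
By symmetry we may condition on $|\vY|=M$ instead of $\vY=y$. This event has probability $\Omega(m^{-1/2})$. Without the conditioning, $\cE$ fails with probability $n^{-\omega(1)}$ by Hoeffding's inequality. Given the degrees, $|\partial A|$ has mean $m(1-2^{-|A|/k})+o(m)$. By Azuma's inequality it deviates from its mean by $m\log^{-1/4}n$ with probability $e^{-\omega(k)}$. There are $2^k$ sets $A$.
\end{proof}

\section{The information-theoretic upper bound}\label{Sec_upper}

In this section we bound the number of solutions from above. The \emph{overlap} of a solution $S$ is $|S\cap\vS|$. Fix a small enough constant $\delta>0$. Let $\Zs$ count the solutions with overlap at most $\delta k$. Let $\Zb$ count those with overlap at least $(1-\delta)k$, including $\vS$ itself.

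\begin{proposition}\label{Prop_mid}
W.h.p.\ $Z=\Zs+\Zb$. If $c>1$, then $\Zs=0$ w.h.p.
\end{proposition}

\begin{proof}
Condition on the tests of the infected individuals and assume the conclusion of Lemma~\ref{Lem_typical}. Let $S$ be a $k$-set such that $A=S\cap\vS$ has size $(1-z)k$, where $z\ge\delta$. If $S$ is a solution, then the tests outside $\partial A$ that $S\setminus\vS$ misses are exactly the negative ones. By symmetry this has probability at most
\[
\binom{m-|\partial A|}{m-M}^{-1}=\exp(-m\,\Xi(z)+o(m)),\qquad\text{where }\Xi(z)=2^{z-1}h(2^{-z}).
\]
The number of such $S$ is at most $2^k\binom n{zk}=\exp(zm\log(2)/c+o(m))$. We have $\Xi(0)=0$ and $\Xi(1)=\log2$, and $\Xi'(z)=\frac{\log2}2\sum_{j\ge1}2^{-z(j-1)}/j$ is strictly decreasing. Hence $\Xi(z)-z\log(2)/c$ is positive on $[\delta,1-\delta]$, and on $[\delta,1]$ if $c>1$. Markov's inequality completes the proof.
\end{proof}

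\subsection{Small overlaps}\label{Sec_small}
In this subsection we assume that $c=1$ and $\theta\le\theta_1$. Let $\rho=pq^{-\Delta}=p^{\kappa+o(1)}$, so that $v=\Theta(k\rho)$. We write $o_*$ for any term that is $o(1+\sqrt v)$. Since $\theta/(1-\theta)\le\log2<3\kappa$, we have $k\rho^3=n^{-\Omega(1)}$. Consequently,
\[
\tO\big(k\rho^2+\sqrt k\rho+k^2/n\big)=o_* .
\]
For an individual $x$ of degree $d_x$ define
\[
w_x=(m/M)^{d_x}\one\{\partial x\subseteq y\},\qquad L_x=1+p(w_x-1),\qquad\text{and let}\qquad L=\prod_xL_x .
\]
We will see that $\mu L$ is the right estimate of $\Zs$. Because $(M/m)^{d_x}=q^{d_x}(1+\tO(m^{-1/2}))$, we always have $pw_x=O(\rho)$. For a healthy $x$ we have $\Erw_y[w_x]=1$ and
\begin{equation}\label{eq_healthy}
\hat v:=np^2\Var(w_x)=kp\big(\Erw[(m/M)^{\vd}]-1\big)=v+o_*,\qquad\Erw_y[1/L_x]=1+(1+O(\rho))\hat v/n .
\end{equation}
Infected individuals always satisfy $\partial x\subseteq y$. Hence on $\cE$,
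\begin{equation}\label{eq_infected}
p\sum_{x\in\vS}w_x=v+o_*,\qquad\sum_{x\in\vS}\log L_x=v+o_* .
\end{equation}

\begin{proposition}\label{Prop_small}
We have $\Erw_y[\one_{\cE}\Zs/L]\le\mu\exp(o_*)$. If $v=O(1)$, then the solutions with overlap greater than $\log^2n$ contribute $o(\mu)$ to this expectation.
\end{proposition}

\begin{proof}
Condition on the tests of the infected individuals and assume $\cE$. Let $S$ be a $k$-set such that $A=S\cap\vS$ has size $\ell\le\delta k$ and total degree $d$. Given the degrees in $S\setminus\vS$, with sum $b$, we claim that $S$ is a solution with probability at most
\begin{equation}\label{eq_complete}
\exp(O(d^2/m))\,(m/M)^dP_{b+d}(y)=\exp(O(\ell^2\Delta/k))\,P_{b+d}(y)\prod_{x\in A}w_x .
\end{equation}
Indeed, throw $b+d$ balls. The first $d$ land in distinct tests of $y$ with probability $(M/m)^d\exp(-O(d^2/m))$. Since $|\partial A|\le d$, the other $b$ balls are at least as likely to complete these $d$ tests to $y$ as they are to complete $\partial A$ to $y$.

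Next we account for the factors of $1/L$. By~\eqref{eq_infected}, $\vS$ contributes $\exp(-v+o_*)$. The individuals outside $\vS\cup S$ are independent of the rest, and by~\eqref{eq_healthy} they contribute at most $\exp(v+o_*)$ in expectation. If $S$ is a solution, then $L_x=1+p((m/M)^{d_x}-1)$ for all $x\in S\setminus\vS$. The inverse of this expression has mean $\exp(-\hat v/k+O(\rho^2))$ over $d_x$. Averaging over the degrees and using~\eqref{eq_Pb} and~\eqref{eq_complete}, we find that $S$ contributes at most
\[
C_\ell\,\pr[\vY=y]\exp\big(-v+O(\ell\rho+\ell^2\Delta/k)+o_*\big)\prod_{x\in A}w_x,
\]
where $C_\ell=O(1)$. If $v\to\infty$, this factor is $\exp(o_*)$. If $v=O(1)$ and $\ell\le\log^2n$, we can take $C_\ell=1+o(1)$, because then $b+d=k\Delta+o(\sqrt m)$ w.h.p.\ and the product over $S\setminus\vS$ is $\Theta(1)$ for all degrees.

Now sum over $S$. We have $\binom{n-k}{k-\ell}\le\binom nk(p/(1-p))^\ell$ and $\sum_{|A|=\ell}\prod_{x\in A}w_x\le(\sum_{x\in\vS}w_x)^\ell/\ell!$. So for some $\tilde v=(1+O(\rho))p\sum_{x\in\vS}w_x=v+o_*$ and a constant $C$ that does not depend on $\delta$, the total is at most
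\[
\mu\exp(-v+o_*)\sum_{\ell\le\delta k}C_\ell\,\frac{\tilde v^\ell}{\ell!}\exp(C\ell^2\Delta/k).
\]
Let $\ell_0=\max\{30\tilde v,\log^2n\}$. Since $\ell_0^2\Delta/k=o_*$, the terms with $\ell\le\ell_0$ sum to at most $\exp(v+o_*)$. The function $\ell\mapsto\log(e\tilde v/\ell)+C\ell\Delta/k$ is convex. It is at most $-2$ at $\ell_0$. For small $\delta$ it is also at most $-2$ at $\delta k$, because $\tilde v/k=n^{-\Omega(1)}$. Hence each term with $\ell>\ell_0$ is $O(e^{-2\ell})$, and these terms sum to $o(1)$.
\end{proof}

\subsection{Big overlaps}
We return to general $c\ge1$ and $\theta$. For $x\in\vS$ with $t_x=1$ let $s_x$ be the number of members of $V_0^+$ in the private test of $x$. Each of them can replace $x$ without changing the test results.

\begin{proposition}\label{Prop_big}
Suppose that $\Lambda=O(1)$. W.h.p.\ $D_0=D_1=0$ implies $\Zb=1$. If $u=O(1)$, then w.h.p.\ $D_0=0$ implies $\Zb=\prod_{x:t_x=1}(1+s_x)$.
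\end{proposition}

\begin{proof}
Condition on the tests of the infected individuals and assume $D_0=0$. Let $N=n\Erw[(M/m)^{\vd}]=\Theta(uk)$. Consider a solution $S$ such that $A=\vS\setminus S$ has size $j\ge1$. The $j$ members of $S\setminus\vS$ belong to $V_0^+$ and cover all private tests of $A$. The draws of a member of $V_0^+$ are uniform on $y$, and $\lceil\Delta\rceil/M\le2/k$. So for a given $A$ the expected number of such $S$ is at most
\begin{equation}\label{eq_big}
(eN/j)^j(2j/k)^{\sum_{x\in A}t_x}\le\prod_{x\in A}Cu(2j/k)^{t_x-1},
\end{equation}
with a constant $C$. By Lemma~\ref{Lem_private}(iii), w.h.p.\ at most $\sqrt k/2$ individuals have $t_x\le\gamma\Delta$. Then for small $\delta$ the sets $A$ with $\sqrt k\le j\le\delta k$ contribute at most $\sum_{j\ge1}(ekn(2\delta)^{\gamma\Delta/2})^j=o(1)$.

For $j\le\sqrt k$ the factor of $x$ in~\eqref{eq_big} is at most $a_x=Cu(2/\sqrt k)^{t_x-1}$. We claim that $\sum_{x:t_x\ge2}a_x=o_{\pr}(1)$. For a large constant $t_0$ the individuals with $t_x>t_0$ contribute $o(1)$. If $\theta<\theta_1$, then $\alpha=n^{-\Omega(1)}$, and by Lemma~\ref{Lem_private}(i) there are no other individuals w.h.p. If $\theta\ge\theta_1$, then $u=O(n/k^2)=O(k^{0.45})$. In this case w.h.p.\ there are $\tO(1)$ individuals with $2\le t_x\le t_0$, and each has $a_x=O(k^{-0.05})$. This proves the claim.

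In both situations of the proposition $\sum_{x:t_x=1}a_x=CuD_1$ is bounded in probability. Hence the sets $A$ that contain some $x$ with $t_x\ge2$ contribute at most
\[
\Big(\sum_{x:t_x\ge2}a_x\Big)\exp\Big(\sum_{x\in\vS}a_x\Big)=o_{\pr}(1).
\]
This proves the first assertion.

Now let $u=O(1)$ and consider the $D_1$ individuals with $t_x=1$. The expected number of members of $V_0^+$ that lie in two of their private tests is $O(D_1^2N/k^2)=o_{\pr}(1)$. So w.h.p.\ every remaining solution replaces some of these individuals, each by a member of $V_0^+$ from its private test. By Lemma~\ref{Lem_private}(ii), w.h.p.\ no two of the $D_1$ individuals share a test. Then every such replacement is a solution.
\end{proof}

\section{The information-theoretic lower bound}\label{Sec_lower}

We now show that the solutions allowed by Section~\ref{Sec_upper} do occur. We begin with big overlaps.

\begin{proposition}\label{Prop_local}
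We have $\Erw_y[1/\Zb]=e^{-\Lambda}+o(1)$. If $\theta<1/2$ and $\Lambda=O(1)$, then $1/\Zb=\one\{D_1=0\}+o_{\pr}(1)$.
\end{proposition}

\begin{proof}
Exchanging a single individual shows that $\Zb\ge D_0|V_0^+|+\sum_{x:t_x=1}s_x$. Given the tests of the infected individuals, $|V_0^+|$ is binomial with mean $(1+o(1))\alpha n/k$. Similarly, if $D_1=\tO(1)$, the number of members of $V_0^+$ that count towards some $s_x$ is binomial with mean $(1+o(1))uD_1$. By Lemma~\ref{Lem_private}(i), each of $D_0,D_1$ is asymptotically Poisson if its mean is bounded, and concentrated about its mean otherwise.

Suppose $\Lambda\to\infty$. Then either $\alpha\to\infty$, or $\alpha=O(1)$ and both $\beta$ and $u\beta$ diverge. In either case $\Zb\to\infty$ in probability. So assume $\Lambda=O(1)$. If $\beta\to0$, then $\Lambda\to0$ and $D_0=D_1=0$ w.h.p., and Proposition~\ref{Prop_big} applies. We are left with $\beta=\Omega(1)$, in which case $|V_0^+|\to\infty$ in probability.

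Assume first that $u\to\infty$, which by~\eqref{eq_orders} is automatic for $\theta<1/2$. Then $\beta=O(1)$, $\alpha=o(1)$ and $\Lambda=\beta+o(1)$. The lower bound above and Proposition~\ref{Prop_big} give $1/\Zb=\one\{D_1=0\}+o_{\pr}(1)$. The mean is $e^{-\beta}+o(1)$.

Finally assume $u=O(1)$, so that $u\beta=O(1)$. W.h.p.\ no individual counts towards two of the $s_x$. The Poisson approximation of the multinomial distribution thus shows that the $s_x$ are within $o(1)$ in total variation of independent Poisson variables with mean $u$. For such a variable $s$ we have $\Erw[1/(1+s)]=\phi(u)$. Hence
\[
\Erw_y[1/\Zb]=\Erw_y\big[\one\{D_0=0\}\phi(u)^{D_1}\big]+o(1).
\]
If $\beta=O(1)$, then $\alpha=o(1)$ and the Poisson law of $D_1$ gives $e^{-\Lambda}+o(1)$. If $\beta\to\infty$, then $\phi(u)^{D_1}=e^{-\beta(1-\phi(u))}+o_{\pr}(1)$, while $\pr_y[D_0=0]=e^{-\alpha}+o(1)$.
\end{proof}

The next lemma supplies the solutions with small overlap.

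\begin{lemma}\label{Lem_L}
Suppose that $c=1$ and $\theta\le\theta_1$. Then $\Erw_y[\mu L/Z]\le1$. Moreover,
\[
\log L=v/2+\sqrt v\,\zeta+o_{\pr}(1+\sqrt v),
\]
where $\zeta$ depends only on the healthy individuals and converges in distribution to a standard Gaussian.
\end{lemma}

\begin{proof}
By Bayes' rule the law of $\G$ given $\vY=y$ has density $Z/\mu$ with respect to the unconditional law. Under the latter the $L_x$ are independent with mean one. This proves the first assertion.

For the second, let $\zeta$ be the standardised sum of the $w_x$ over the healthy $x$. Its summands are independent and of size $O(\sqrt{\rho/k})$, so the central limit theorem applies. We have
\[
\sum_{x\notin\vS}\log L_x=\sqrt{(1-p)\hat v}\,\zeta-\frac{1+O(\rho)}2\sum_{x\notin\vS}p^2(w_x-1)^2 .
\]
The last sum has mean $(1-p)\hat v$ and variance $O(\rho^2\hat v)$. Now use~\eqref{eq_healthy} and add~\eqref{eq_infected}.
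\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_cond}]
If $\Lambda\to\infty$, both sides are $o(1)$ by Proposition~\ref{Prop_local}. If $c>1$, then $Z=\Zb$ w.h.p., $\log\mu=-\Omega(m)$ and $v\le k=o(m)$, so Proposition~\ref{Prop_local} again suffices. Thus let $\Lambda=O(1)$ and $c=1$. Then $\theta\le\theta_1$ by~\eqref{eq_orders}.

\emph{Case 1: $v\to\infty$ or $|\log\mu|\to\infty$.}
By Lemma~\ref{Lem_L} we can choose $t\to\infty$, at least twice the $o_*$-term of Proposition~\ref{Prop_small}, such that $|\log(\mu L)|>t$ w.h.p. Markov's inequality, applied to Lemma~\ref{Lem_L} and Proposition~\ref{Prop_small}, gives
\[
\pr_y[\mu L>e^t,\ Z\le e^{t/2}]\le e^{-t/2},\qquad\pr_y[\cE,\ \mu L<e^{-t},\ \Zs\ge1]\le e^{-t/2}.
\]
Together with Propositions~\ref{Prop_mid} and~\ref{Prop_local} this yields $1/Z=\one\{D_1=0\}\one\{\mu L<1\}+o_{\pr}(1)$. As $\zeta$ is independent of $D_1$,
\[
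\Erw_y[1/Z]=e^{-\Lambda}\,\pr[\log\mu+v/2+\sqrt v\,\xi_2<0]+o(1).
\]
This is the assertion, because $|\log\mu+v/2+\sqrt v\,\xi_2|\to\infty$ in probability.

\emph{Case 2: $v=O(1)$ and $\mu=\Theta(1)$.}
Now $\theta\le\theta_0$, and so $\beta,\Lambda=o(1)$. Fix a large constant $s$ and add $\lfloor sn/k\rfloor$ healthy individuals to the population. All our results apply to the enlarged instance, whose parameters we mark with a prime. We have $\mu'\sim e^s\mu$ and $v'\sim v$. Let $W=Z'/(\mu'L')$, and let $\mathcal F$ be the event that $\cE$ occurs and $Z'=1+\Zs'$. By Propositions~\ref{Prop_mid} and~\ref{Prop_big}, $\mathcal F$ holds w.h.p. Since $L_x'\ge1$ for infected $x$, \eqref{eq_healthy} bounds $\Erw_y[1/L']$ by a constant that does not depend on $s$. Hence Proposition~\ref{Prop_small} and Lemma~\ref{Lem_L} give
\[
\Erw_y\big[\one_{\mathcal F}(W+1/W-2)\big]\le O(e^{-s})+o(1).
\]
Thus $W\to1$ in probability if first $n\to\infty$ and then $s\to\infty$. In addition, for fixed $s$ both $\log L'$ and $Z'$ are bounded in probability.

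By the second part of Proposition~\ref{Prop_small}, w.h.p.\ no other solution shares more than $\log^2n$ individuals with $\vS$. But $\vS$ is a uniformly random one among the $Z'$ solutions, and $Z'$ is bounded in probability. Therefore w.h.p.\ \emph{no two} solutions share more than $\log^2n$ individuals.

We recover the original instance by deleting $\lfloor sn/k\rfloor$ healthy individuals chosen uniformly at random. Any fixed number $j$ of solutions other than $\vS$ together contain $jk+O(\log^2n)$ healthy individuals. So they all survive with probability $e^{-sj}+o(1)$. Given the enlarged instance, $Z-1$ is thus asymptotically binomial with parameters $Z'-1$ and $e^{-s}$. The conditional mean of $1/Z$ equals
\[
\frac{1-(1-e^{-s})^{Z'}}{Z'e^{-s}}+o_{\pr}(1)=\phi(W\mu L')+O(e^{-s})+o_{\pr}(1).
\]
Apply Lemma~\ref{Lem_L} to $L'$, let $n\to\infty$ and then let $s\to\infty$.
\end{proof}

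\begin{proof}[Proof of Corollary~\ref{Cor_main}]
Here $q=1/2$ and $\Delta=\Delta_*+g/k$, and
\[
\vX=-g+v/2+\sqrt v\,\xi_2-(\xi_1^2\log2+\log\kappa)/2 .
\]
Since $v\le k$, we have $\vX\to-\infty$ if $g>k$ and $\vX\to\infty$ if $g<-k$.

Let $\theta<\theta_1$. Then $\Lambda=o(1)$ whenever $g\ge-k$. For $|g|\le k$ we have $v-v_*=O(|g|v_*/k)$. This is always $o(|g|)$, and it is $o(1+\sqrt{v_*})$ if $g=O(1+v_*)$. The first two cases follow.

Let $\theta\ge\theta_1$. We have $\beta\sim\alpha\Delta$ and $u\sim2\log(2)\alpha n/k^2$, and $\Delta\sim\log_2k$ whenever $\alpha=n^{o(1)}$. Further, $1-\phi(u)\sim u/2$ as $u\to0$, and $\phi(u)\to0$ as $u\to\infty$. Hence $e^{-\Lambda}$ equals the stated expression up to $o(1)$ in each of the last three cases. It remains to check that $\Lambda=O(1)$ implies $g>k$. For $\theta>\theta_1$ this follows from $\alpha=O(1)$. For $\theta=\theta_1$ we have $\alpha=O(1/\log n)$ and $\Delta_*=\log_2k+O(1)$, whence $\Delta-\Delta_*\to\infty$.
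\end{proof}

Finally, the padding argument from~\cite{CGHL} shows that $k$ need not be known. Let the algorithm output a random smallest set $S$ with $\partial S=\vY$. If $|S|<k$, then padding $S$ with members of $\vS\cup V_0^+$ shows that $Z>|V_0^+|$. When $\alpha n/k\to\infty$, this event contributes $o(1)$ to $\Erw[1/Z]$. When $\alpha n/k=O(1)$, we have $c>1$, and $Z=1$ and $D_0=0$ w.h.p. Then $|S|<k$ would force $V_0^+=\emptyset$ and $S\subsetneq\vS$, which contradicts $D_0=0$.

\section{Test designs of small codegree}\label{Sec_conv}

In this section we prove Theorem~\ref{Thm_conv}. Let $G$ have codegree at most $r$, where $1\le r=o(\log n)$. We now write $v=v_*$ and $\rho=v/k$. Since $\theta_0<\theta<\theta_1$, we have $v=n^{\Omega(1)}$ and, as in Section~\ref{Sec_small}, $\rho\sqrt v=n^{-\Omega(1)}$. Let $\eps$ be a small negative power of $n$ such that
\begin{equation}\label{eq_eps}
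\eps\ge k^{-1/2}\qquad\text{and}\qquad\eps^{-4}\rho v=o(\sqrt v).
\end{equation}
The assertion is trivial if $g>v$ or $\suc(G)=o(1)$. So we assume that $g\le v$ and $\suc(G)=\Omega(1)$. Then $g\ge-O(1)$ by~\eqref{eq_count}. For tests $a,b$ let $\lambda_a=p|\partial a|$ and $\lambda_{ab}=p|\partial a\cap\partial b|$.

Our aim is a function $\Psi$ of the test results with two properties. If the results are fair coin flips, then $e^\Psi$ has mean at most one. For the actual results, $\Psi$ is essentially at least a Gaussian with mean $v/2$ and variance $v$.

\subsection{Cleaning up the design}
As in~\cite{OPT}, we first dispose of very large degrees. The point is that this costs only $\log n$ in terms of $g$.

\begin{lemma}\label{Lem_clean}
It suffices to prove Theorem~\ref{Thm_conv} for designs with $|\partial x|=O(\log^4n)$ for all $x$ and $\lambda_a=O(\log^2n)$ for all $a$.
\end{lemma}

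\begin{proof}
W.h.p.\ all tests with $\lambda_a>\log^2n$ are positive. Deleting them decreases $g$ and changes $\suc(G)$ by $o(1)$. By the Chernoff bound, w.h.p.\ no remaining test has more than $3\log^2n$ infected members. Call $x$ \emph{heavy} if $|\partial x|>\log^4n$. Then w.h.p.\ the set $\vH$ of heavy infected individuals takes a value $H$ with $|\partial H|\ge|H|\log^2(n)/3$. The sum of $2^{-|\partial H|/2}$ over all such $H$ is at most $\sum_{j\ge0}n^j2^{-j\log^2(n)/6}\le2$. So w.h.p.\ this value also satisfies
\[
\pr[\vH=H]\ge2^{-|\partial H|/2}/n .
\]
Fix an $H$ with both properties given which the optimal algorithm succeeds with probability at least $\suc(G)-o(1)$.

Obtain $G'$ by deleting all heavy individuals and the tests in $\partial H$. Let $n'$ be the number of remaining individuals and let $k'=k-|H|$. Given $\vH=H$, a uniformly random $k'$-set of them is infected. Hence $\suc(G')\ge\suc(G)-o(1)$. Since $\pr[\vH=H]=\binom{n'}{k'}/\binom nk$, the value $g'$ of the new instance satisfies
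\[
-O(1)\le g'=g-|\partial H|\log2-\log\pr[\vH=H]\le g-|\partial H|\log(2)/2+\log n .
\]
Thus $g'\le g+\log n$ and $|H|\le|\partial H|=O(v)$. It follows that $e^{-O(v)}\le\binom{n'}{k'}/\binom nk\le(n'/n)^{k'}$. Consequently $k'/k$ and $n'/n$ are $1-O(\rho)$, and $\Delta_*$ changes by $\tO(\rho)$. Hence $v_*$ changes by $\tO(\rho v)=o(\sqrt v)$, and the bound for $G'$ implies the bound for $G$.
\end{proof}

We assume these degree bounds from now on. When computing probabilities we also replace $\vS$ by $k$ independent uniform draws from the population. The error in total variation is $O(k^2/n)=o(1)$. Let $\chi_a=1$ if test $a$ is positive and $\chi_a=-1$ otherwise, and let $\chi_T=\prod_{a\in T}\chi_a$.

Suppose that $N$ is a function of the results of a set $T$ of tests that changes by $O(1)$ when one result changes. Then the Efron--Stein inequality gives
\begin{equation}\label{eq_ES}
\Var(N)=O\Big(p\sum_x|\partial x\cap T|^2\Big)=\tO\Big(\sum_{a\in T}\lambda_a\Big)=\tO(|T|).
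\end{equation}

\begin{lemma}\label{Lem_J}
There is a set $J$ of all but $O(v/\eps^3)$ tests such that $|\lambda_a-\log2|\le\eps$ and $\lambda_{ab}\le3\eps$ for all distinct $a,b\in J$.
\end{lemma}

\begin{proof}
Let $s=\lceil v/\eps^3\rceil$ and $i\in\{1,2\}$. Suppose there are $s$ disjoint blocks of $i$ tests, each of which is entirely negative with probability at least $2^{-i}+\eps/5$. By~\eqref{eq_ES}, w.h.p.\ at least $(2^{-i}+\eps/10)s$ blocks are entirely negative. By Hoeffding's inequality only a fraction $\exp(-\eps^2s/50)=o(e^{-g})$ of all $2^m$ outcomes have this property. So~\eqref{eq_count} contradicts $\suc(G)=\Omega(1)$. The same argument rules out $s$ disjoint blocks with probability at most $2^{-i}-\eps/5$.

A test $a$ is negative with probability $e^{-\lambda_a}+O(1/k)$. Hence fewer than $2s$ tests have $|\lambda_a-\log2|>\eps$, and we discard them. Two remaining tests with $\lambda_{ab}>3\eps$ are both negative with probability $e^{-\lambda_a-\lambda_b+\lambda_{ab}}+O(1/k)\ge1/4+\eps/5$. So a maximal family of disjoint such pairs has fewer than $s$ members. We discard these tests too.
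\end{proof}

Let $d=\lceil\Delta_*+\sqrt{\log n}\,\rceil$, so that $p2^d=\rho n^{o(1)}$. For every individual $x$ fix a set $K_x\subseteq\partial x\cap J$ of size $\min\{d,|\partial x\cap J|\}$. Define
\[
\bar v=p^2\sum_x2^{|K_x|},\qquad\nu=\max\Big\{0,\ -\sum_{a\in J}\Erw[\chi_a]\Big\}.
\]
The next lemma says that $\bar v$ can fall noticeably short of $v$ only if the tests are biased towards negative results.

\begin{lemma}\label{Lem_vbar}
We have $\bar v\ge(1-o(1))v$ and $\bar v\ge v-O(\rho\nu)-o(\sqrt v)$.
\end{lemma}

\begin{proof}
The average of $|\partial x\cap J|$ over all $x$ is $\bar d=\sum_{a\in J}\lambda_a/k$. Since $k\Delta_*=m\log2-g$,
\[
k(\Delta_*-\bar d)=\sum_{a\in J}(\log2-\lambda_a)+O(v/\eps^3).
\]
This is $o(k)$ by Lemma~\ref{Lem_J}. It is also at most $\nu+O(v/\eps^3)$, because $\Erw[\chi_a]=1-2e^{-\lambda_a}+O(1/k)\le\lambda_a-\log2+O(1/k)$.

Consider a supporting line of the convex function $\psi$ at $\bar d$. At an integer $0\le i=O(\log^4n)$ its value is at most $2^i$, and also at most $O(2^{\Delta_*}\log^4n)\le2^d$. So its value at $|\partial x\cap J|$ is at most $2^{|K_x|}$. Averaging over $x$ gives
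\[
\bar v\ge\frac{k^2}n\psi(\bar d)\ge v-O(v)\max\{0,\Delta_*-\bar d\}.
\]
Both assertions now follow with~\eqref{eq_eps}.
\end{proof}

\subsection{The test statistic}
Let $R=\lceil\sqrt{r\log n}\,\rceil$. Then $R/r\to\infty$, and $B=\sum_{i\le R}\binom di=n^{o(1)}$ because $R=o(\log n)$. An \emph{$x$-polynomial} is a linear combination of the $\chi_T$, $T\subseteq K_x$, with coefficients in $[-1,1]$. It is \emph{high} if only sets with $|T|\ge R$ occur. The following lemma is the only place where we use the codegree bound. Its proof is in Appendix~\ref{App_moments}.

\begin{lemma}\label{Lem_moments}
Fix $j\ge1$. Let $x_1,\dots,x_j$ be individuals, $j'$ of them distinct, and let $f_i$ be an $x_i$-polynomial. Call $x_i$ \emph{lonely} if it occurs only once in the list and $f_i$ is high. Let $l$ be the number of lonely individuals and let $\cH$ be the event that all $x_i$ are healthy. Then the following bounds hold uniformly.
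\begin{enumerate}[(i)]
\item Both $p^j|\Erw[\prod_if_i]|$ and $p^j|\Erw[\one_{\cH}\prod_if_i]|$ are at most $n^{o(1)}p^{j'}\rho^{j-j'+l}$.
\item If $l\ge1$, then $|\Erw[\one_{\cH}\prod_if_i]|\le n^{-\omega(1)}$.
\item For every $T\subseteq\bigcup_iK_{x_i}$ we have $\pr[\cH,\ T\subseteq\vY]\sim2^{-|T|}$.
\end{enumerate}
\end{lemma}

We will sum the bound (i) over lists of individuals by the following rule. Join $x$ and $x'$ if $K_x\cap K_{x'}\ne\emptyset$. Each individual has at most $d/p$ neighbours. Hence in such a sum \emph{each connected component of the list contributes a factor $k$, and each repetition and each lonely individual contributes a factor $\rho$}, up to $n^{o(1)}$.

The main part of our statistic is
\[
F=p\sum_xF_x,\qquad\text{where}\qquad F_x=\sum_{T\subseteq K_x,\ |T|>R}\chi_T=2^{|K_x|}\one\{K_x\subseteq\vY\}+O(B).
\]

\begin{proposition}\label{Prop_CLT}
We have $F=\bar v+\sqrt{\bar v}\,\zeta+o_{\pr}(\sqrt v)$, where $\zeta$ converges in distribution to a standard Gaussian.
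\end{proposition}

\begin{proof}
An infected $x$ has $F_x=2^{|K_x|}+O(B)$, and $kpB=o(1)$. The $k$ draws are distinct w.h.p. The sum of $p2^{|K_x|}$ over these draws has mean $\bar v$ and variance at most $k(p2^d)^2=o(v)$. So the infected individuals contribute $\bar v+o_{\pr}(\sqrt v)$.

We compute the $j$th moment of the rest $F'=p\sum_{x\notin\vS}F_x$ as a sum over lists $x_1,\dots,x_j$. Lists with a lonely individual are negligible by Lemma~\ref{Lem_moments}(ii). Lists with $j'<j/2$ distinct members contribute $n^{o(1)}k^{j'}\rho^{j-j'}=o(v^{j/2})$. In the remaining lists every individual occurs exactly twice. Those in which two distinct individuals are joined contribute $n^{o(1)}v^{j/2}/k$. For the others we use
\[
F_x^2=\big(4^{|K_x|}+O(B2^{|K_x|})\big)\one\{K_x\subseteq\vY\}+O(B^2)
\]
and Lemma~\ref{Lem_moments}(iii). With products over the $j/2$ distinct individuals, this gives
\[
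\Erw\Big[\one_{\cH}\prod_xF_x^2\Big]=(1+o(1))\prod_x2^{|K_x|}+O\big(B^j2^{d(j/2-1)}\big).
\]
The error terms contribute $n^{o(1)}2^{-d}v^{j/2}$ in total. Extending the sum of the main terms to lists with joined individuals adds $n^{o(1)}v^{j/2}/k$. Since $\bar v=\Omega(v)$, the $j$th moment of $\zeta=F'/\sqrt{\bar v}$ tends to $(j-1)!!$ for even $j$ and to $0$ for odd $j$.
\end{proof}

Next we build a supermartingale from $F$. Order the tests in $J$. For $a\in K_x$ let $F_{x,a}$ be the sum of $\chi_T$ over all $T\subseteq K_x$ with $|T|\ge R$ whose elements precede $a$. This is a high $x$-polynomial. Let
\[
f_a=p\sum_{x:a\in K_x}F_{x,a},\qquad Q=p^2\sum_x\sum_{a\in K_x}F_{x,a}^2 .
\]
Then $F=\sum_{a\in J}\chi_af_a$, and $Q$ is the diagonal part of $\sum_af_a^2$. We do not control $Q$ to within $o(\sqrt v)$, so we cancel its fluctuations instead. Note that $2^{-d}\sum_aF_{x,a}^2$ is an $x$-polynomial. Sorting its monomials by their last test, we can write
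\[
Q=Q_0+2\sum_{a\in J}\chi_ae_a,\qquad e_a=p^22^{d-1}\sum_{x:a\in K_x}E_{x,a}.
\]
Here $Q_0\le\bar v$ is a constant, and each $E_{x,a}$ is an $x$-polynomial in the tests before $a$. Let $\sigma=\rho\log n$ if $\nu>0$, and $\sigma=0$ otherwise. Finally, define
\[
\Psi=\sum_{a\in J}\Big(\chi_az_a-\frac{z_a^2}2\Big),\qquad z_a=f_a+e_a-\sigma .
\]

\begin{proposition}\label{Prop_Psi}
We have $\Psi=F-Q_0/2+\sigma\nu+o_{\pr}(\sqrt v)$.
\end{proposition}

\begin{proof}
Expanding the definition gives
\[
\Psi=F-\frac{Q_0}2-\sigma\sum_a\chi_a-\frac12\Big(\sum_af_a^2-Q\Big)-\sum_af_a(e_a-\sigma)-\frac12\sum_a(e_a-\sigma)^2 .
\]
The term $-\sigma\sum_a\chi_a$ has mean $\sigma\nu$, and by~\eqref{eq_ES} its variance is $\tO(\rho^2m)=o(v)$. We bound the last three terms by the summation rule.

The square of $\sum_af_a^2-Q$ is a sum over lists $x_1,\dots,x_4$ with high polynomials, in which $x_1\ne x_2$ are joined and $x_3\ne x_4$ are joined. Lists with four, three and two distinct members contribute at most $k^2\rho^4$, $k\rho^3$ and $k\rho^2$, respectively, up to $n^{o(1)}$.

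The square of $\sum_af_ae_a$ is $n^{o(1)}\rho^2$ times a similar sum. Now $x_1=x_2$ and $x_3=x_4$ are allowed, and only the polynomials of $x_1$ and $x_3$ need be high. If $\{x_1,x_2\}$ and $\{x_3,x_4\}$ are disjoint, then each of $x_1,x_3$ is lonely or repeated, which gives $k^2\rho^2$. Otherwise the list is connected and has a repetition, which gives $k\rho$. So the second moment is at most $n^{o(1)}(k^2\rho^4+k\rho^3)$. Lists of length two give the same bound for $\sigma\sum_af_a$, and they give $\Erw\sum_a(e_a-\sigma)^2\le n^{o(1)}k\rho^2$.

Hence the last three terms have expected absolute value at most $n^{o(1)}(\rho v+\sqrt{\rho v})=o(\sqrt v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_conv}]
Each $z_a$ depends only on the tests before $a$, and $\cosh z\le\exp(z^2/2)$. So the average of $e^\Psi$ over all $2^m$ outcomes is at most one. Thus at most a fraction $e^{-g}/n$ of the outcomes have $\Psi>g+\log n$, and~\eqref{eq_count} yields
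\[
\suc(G)\le\pr[\Psi\le g+\log n]+o(1).
\]
By Propositions~\ref{Prop_CLT} and~\ref{Prop_Psi}, $\Psi\ge\bar v/2+\sqrt{\bar v}\,\zeta+\sigma\nu-o_{\pr}(\sqrt v)$. W.h.p.\ the function $t\mapsto t/2+\sqrt t\,\zeta$ has derivative in $[0,1]$ for all $t\ge v/2$. Moreover, Lemma~\ref{Lem_vbar} shows that $\bar v\ge v/2$ and $\bar v\ge v-\sigma\nu-o(\sqrt v)$. Therefore
\[
\Psi\ge v/2+\sqrt v\,\zeta-o_{\pr}(\sqrt v).
\]
Since $\log n=o(\sqrt v)$, the theorem follows.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{Lem_private}}\label{App_private}

By symmetry we may condition on $|\vY|=M$. Fix $i$ infected individuals and let $Y^-$ be the set of tests of the other $k-i$. The \emph{pattern} of the $i$ individuals records their degrees, which of their draws coincide, and which draws fall outside $Y^-$. It determines their numbers $t_x$.

Consider a pattern with $a$ distinct tests inside $Y^-$, $j$ distinct tests outside $Y^-$, and $s$ draws that repeat an earlier one. Its probability given $|\vY|=M$ equals the probability of its degrees times
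\[
\frac{\pr[|Y^-|=M-j]}{\pr[|\vY|=M]}\cdot\frac{(M-j)_a(m-M+j)_j}{m^{a+j+s}}\sim q^a(1-q)^jm^{-s}.
\]
Here we used Lemma~\ref{Lem_LLT} and $a,j=O(\log n)$. The estimate is uniform over all patterns.

Prescribe bounded values $t_x$ with sum $t$. The patterns with $s=0$ contribute
\[
(1+o(1))\prod_x\pr[\mathrm{Bin}(\vd,1-q)=t_x].
\]
In general $j\le t+s$, because a test outside $Y^-$ that is drawn only once is private. So for given $s$ there are $O(\log n)^{t+3s}$ patterns, each of probability $O(1)^{1+s}q^{i\Delta}m^{-s}$. The patterns with $s\ge1$ therefore contribute $\tO(q^{i\Delta}/m)$. Multiplying by $(k)_i$ gives (i) and (ii).

For (iii) take $i=1$, so that $j=t_x$. Summing over the patterns, we find
\[
\pr_y[t_x\le\gamma\Delta]\le O(q^\Delta)\sum_{j\le\gamma\Delta}\binom{\lceil\Delta\rceil}j3^j\sum_{s\ge0}\big(3\lceil\Delta\rceil^2/m\big)^s .
\]
This is $O(q^\Delta k^{1/4})$ if $\gamma$ is small enough.\qed

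\section{Proof of Lemma~\ref{Lem_moments}}\label{App_moments}

Let $X=\{x_1,\dots,x_j\}$ and $K=\bigcup_iK_{x_i}$, so that $|K|=O(\log n)$. An \emph{intruder} is an individual outside $X$ that belongs to at least two tests of $K$. By Lemma~\ref{Lem_J} there are at most $3\eps|K|^2/p$ intruders. Condition on the positions and values of all draws that hit $X$ or an intruder, and write $\Erw'$ for the conditional expectation. Let $I$ be the set of infected members of $X$ and let $t$ be the number of draws that hit intruders. By the union bound, given values of $I$ and $t$ have probability at most
\begin{equation}\label{eq_It}
p^{|I|}(3\eps|K|^2)^t .
\end{equation}
Similarly, more than $\log n$ draws are fixed with probability $n^{-\omega(1)}$. We may ignore this event because $|\prod_if_i|\le2^{dj}=n^{O(1)}$.

Let $K'\subseteq K$ be the set of tests that the fixed draws make positive. We claim that
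\begin{equation}\label{eq_fourier}
|\Erw'[\chi_T]|\le\eps^{|T\setminus K'|/2}\qquad\text{for all }T\subseteq K.
\end{equation}
We may assume $T\cap K'=\emptyset$. Each of the $k'\ge k-\log n$ remaining draws meets at most one test of $K$. It meets $a$ with probability $\lambda_a'/k'$, where $\lambda_a'=\log2+\tO(\eps)$. Let $N_a$ be the indicator that $a$ is negative, let $\lambda'(U)=\sum_{a\in U}\lambda_a'$ and let $\Gamma(z)=e^z(1-z/k')^{k'}$. For $\emptyset\ne U\subseteq T$,
\[
\Erw'\prod_{a\in U}\big(N_a-e^{-\lambda_a'}\big)=e^{-\lambda'(U)}\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\,\Gamma(\lambda'(U')).
\]
The sum is a $|U|$-fold finite difference of $\Gamma$ with steps smaller than one. So it is bounded by the maximum of $|\Gamma^{(|U|)}|$ on $[0,|K|]$. Since $\Gamma=O(1)$ on the complex disc $|z|\le2\sqrt k$, Cauchy's estimate bounds this maximum by $O(|K|/\sqrt k)^{|U|}$. Now write $\chi_a=(1-2e^{-\lambda_a'})-2(N_a-e^{-\lambda_a'})$ and expand the product over $a\in T$. As $\eps\ge k^{-1/2}$, we obtain $|\Erw'[\chi_T]|\le\tO(\eps)^{|T|}$, which proves~\eqref{eq_fourier}.

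Expand each $f_i$ into monomials $\chi_{T_i}$. By~\eqref{eq_fourier},
\begin{equation}\label{eq_expand}
\Big|\Erw'\prod_if_i\Big|\le\sum_{T_1,\dots,T_j}\eps^{|(T_1\triangle\cdots\triangle T_j)\setminus K'|/2}.
\end{equation}
For $x\in X$ let $K_x^\circ$ consist of the tests in $K_x$ that contain neither another member of $X$ nor an infected intruder. The codegree bound gives $|K_x\setminus K_x^\circ|\le(j+t)r$. Only the $T_i$ with $x_i=x$ can meet $K_x^\circ$, and $K_x^\circ\cap K'=\emptyset$ unless $x\in I$. In the exponent of~\eqref{eq_expand} we keep only the tests in $\bigcup_{x\notin I}K_x^\circ$. The sum then factorises over $x\in X$. If $x$ occurs $e$ times in the list, its factor is at most
\begin{align*}
&2^{de}&&\text{if }x\in I,\\
&2^{d(e-1)}2^{(j+t)r}(1+\sqrt\eps)^d\le2^{d(e-1)+(j+t)r+1}&&\text{if }x\notin I,\\
&2^{R/2}\sum_{i\ge R/2}(d\sqrt\eps)^i=n^{-\omega(1)}&&\text{if $x\notin I$ is lonely and }(j+t)r\le R/2 .
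\end{align*}
We have $2^{jr}=n^{o(1)}$ and $p2^d=\rho n^{o(1)}$. Hence the first two bounds and~\eqref{eq_It} show that given values of $I$ and $t$ contribute at most
\[
n^{o(1)}2^{d(j-j')}\rho^{|I|}\eps^{t/2}
\]
to $|\Erw\prod_if_i|$. Since $R/r\to\infty$, the terms with $(j+t)r>R/2$ sum to $n^{-\omega(1)}$. By the third bound, so do the other terms in which $I$ misses a lonely individual. In all remaining terms $|I|\ge l$. As $\cH$ is the event $I=\emptyset$, this proves (i) and (ii).

For (iii) we use $2^{|T|}\one\{T\subseteq\vY\}=\sum_{U\subseteq T}\chi_U$. With probability $1-o(1)$ we have $I=\emptyset$ and $t=0$, and then~\eqref{eq_fourier} shows that this sum has conditional mean $1+o(1)$. If $I=\emptyset$ and $t\ge1$, then $|K'|\le jrt$, and the conditional mean is at most $2^{jrt+1}$. By~\eqref{eq_It} these cases contribute $o(1)$.\qed

\end{document}
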